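# Conjugacy of maximal split tori over Laurent polynomial rings: an exact criterion in every characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field, and put
$$R=k[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad X=\operatorname{Spec}R,\qquad K=\operatorname{Frac}R,\qquad F=k((t_1))\cdots((t_n)).$$
Let $\mathcal G$ be a reductive $R$-group. A *minimal pair* $(\mathcal L,\mathcal P)$ consists of a minimal parabolic $R$-subgroup $\mathcal P$ and a Levi subgroup $\mathcal L$ of $\mathcal P$.

Let $\mathcal G_{\rm is}$ be the product of those $R$-simple factors of $\mathcal G^{\rm ad}$ that have a proper parabolic subgroup. We call $\mathcal G$ *totally isotropic* if $\mathcal G_{\rm is}=\mathcal G^{\rm ad}$. We write $H^1_{\rm gen}(R,\mathcal G)$ for the set of classes of torsors that are trivial over $K$.

### Previous results

In characteristic zero, suppose that $\mathcal G$ has a maximal torus. This is equivalent to $\mathcal G$ being a loop group [GP2]. Chernousov, Gille and Pianzola proved two theorems [CGP1, Theorems 12.1 and 14.1].

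* **Conjugacy.** The maximal split tori *whose centralizers are loop groups* form one $\mathcal G(R)$-conjugacy class. So do the minimal pairs whose Levi subgroup is a loop group.
* **Acyclicity.** The map $H^1_{\rm toral}(R,\mathcal G)\to H^1(F,\mathcal G)$ is bijective.

They also gave two non-conjugate maximal split tori in $\mathrm{SL}_2(D)$, for a quaternion algebra $D$ [CGP1, §8]. Yahorau [Ya] gave a counterexample to conjugacy in an extended affine Lie algebra.

Still in characteristic zero, Stavrova [St, Theorem 1.2] proved that a totally isotropic group has a maximal torus and has trivial $H^1_{\rm gen}$. This settled a conjecture of [CGP2]. Nontrivial generically trivial torsors were known for particular anisotropic groups [GP1].

In characteristic $p>0$, Gille [Gi] extended the theory to *tame loop* torsors, which become constant after adjoining roots of the $t_i$ of order prime to $p$. Their relation to maximal tori is studied in [CGP3], whose Theorem 4.3 treats tori split by a cover of degree prime to $p$.

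### New results

We determine exactly when the condition on centralizers can be removed. We also extend both theorems of [CGP1] to every characteristic, with no condition on $p$.

A *tame cover* is a ring $R'=k'[t_1^{\pm1/e},\dots,t_n^{\pm1/e}]$, where $e$ is invertible in $k$ and $k'/k$ is a finite Galois extension containing the $e$-th roots of unity. The degree of $k'/k$ is arbitrary.

A reductive group over $R$ or $F$ is *tamely toral* if it has a maximal torus that splits after tensoring over $R$ with a tame cover. A torsor is tamely toral if its automorphism group is. We write $H^1_{\rm tt}$ for the classes of such torsors. In characteristic zero all tori over $R$ and $F$ are split by tame covers, so "tamely toral" just means "has a maximal torus".

A *semilinear isomorphism* from $\mathcal G$ to $\mathcal G'$ is an isomorphism $\mathcal G\to\phi^*\mathcal G'$ with $\phi\in\operatorname{Aut}_k(X)$.

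**Theorem A.** *Let $\mathcal G$ be any reductive $R$-group. If $\operatorname{char}k>0$, assume that $\mathcal G_{\rm is}$ is tamely toral.*

1. *If $n\le1$ or $\mathcal G_{\rm is}$ is quasi-split, then all maximal split tori of $\mathcal G$ are conjugate under $\mathcal G(R)$. So are all minimal pairs.*
2. *In every other case, there are infinitely many orbits of maximal split tori, and of minimal parabolic subgroups, even under the group of all semilinear automorphisms of $\mathcal G$.*

This solves the conjugacy problem for the MAD subalgebras (maximal ad-$k$-diagonalizable subalgebras) that motivated [CGP1].

**Corollary B.** *Let $\operatorname{char}k=0$, let $\mathfrak g$ be a split simple Lie algebra over $k$, and let $\mathfrak L$ be an $R$-form of $\mathfrak g\otimes R$, with simply connected group $\mathcal G$. All MAD subalgebras of $\mathfrak L$ are $\mathcal G(R)$-conjugate if $n\le1$, or $\mathcal G$ is quasi-split, or $\mathcal G$ is anisotropic. Otherwise they form infinitely many orbits under $\operatorname{Aut}_k(\mathfrak L)$.*

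*In particular, if $k$ is algebraically closed, the MAD subalgebras of a multiloop algebra $L(\mathfrak g,\sigma_1,\dots,\sigma_n)$ are all conjugate if and only if the $\sigma_i$ stabilize a common Borel subalgebra or have no common nonzero fixed vector.*

**Theorem C.** *Let $k$ be any field and let $\mathcal G$ be tamely toral.*

1. *The map $H^1_{\rm tt}(R,\mathcal G)\to H^1_{\rm tt}(F,\mathcal G)$ is bijective.*
2. *There is exactly one $\mathcal G(R)$-class of minimal pairs $(\mathcal L,\mathcal P)$ with $\mathcal L$ tamely toral. There is exactly one class of maximal split tori with tamely toral centralizer.*
3. *All minimal parabolic subgroups have the same type and remain minimal over $F$. If $\mathcal G$ is totally isotropic, the $\mathcal G(R)$-classes of all minimal pairs are in bijection with $H^1_{\rm gen}(R,\mathcal L)$, for $\mathcal L$ as in (2).*

**Theorem D.** *Let $k$ be any field and let $\mathcal G$ be tamely toral. The set $H^1_{\rm gen}(R,\mathcal G)$ has one element if $n\le1$ or $\mathcal G$ is totally isotropic. Otherwise it is infinite.*

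In characteristic zero, C(1) and C(2) are the theorems of [CGP1], and the other positive statements can be deduced from [CGP1, CGP2, St]. To my knowledge, the infinitude statements in A, B and D are new in every characteristic.

In characteristic $p$, Theorem C also goes beyond tame loop groups. For example, let $k'/k$ be cyclic of degree $p$, and let $D$ be the cyclic algebra $(k'/k,t_1)$. Then $\mathrm{SL}_r(D)$ is tamely toral. It is not a tame loop group, because $D$ remains ramified after adjoining roots of the $t_i$ of order prime to $p$.

**Sources of ideas.** Specialization through iterated residue fields and reduction to the anisotropic case come from [GP2, CGP1]. Proposition 5.1 uses Stavrova's diagonal argument. Using anisotropy to produce nontrivial bundles goes back to Ojanguren–Sridharan, Parimala and Raghunathan [Ra]; Fedorov [Fe] does so by patching along a divisor.

## 2. Standard facts

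We use [SGA3, XXVI] for parabolic subgroups, including (F1) and (F2).

**(F1)** Work over a connected affine base. A cocharacter $\lambda$ defines a parabolic subgroup $P(\lambda)$ with Levi subgroup $Z(\lambda)$. It is the whole group exactly when $\lambda$ is central. The centralizer of a split torus is $Z(\lambda)$ for a general cocharacter $\lambda$ of that torus.

Every pair $(L,P)$ equals $(Z(\lambda),P(\lambda))$, where $\lambda$ is the sum of the coroots of the roots of $R_u(P)$. This cocharacter is central in $L$ and canonically attached to the pair. Levi subgroups of $P$ exist and are conjugate under sections of $R_u(P)$. Parabolic subgroups contained in $P$ correspond to parabolic subgroups of $L$.

**(F2)** The group $R_u(P)$ has a canonical filtration whose quotients are vector groups, on which automorphisms of $P$ act linearly. In particular its torsors over an affine base are trivial.

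**(F3)** Over a field, minimal parabolic subgroups are conjugate, and so are pairs $(L,P)$ of the same type. The maps from $H^1(L)$ and $H^1(P)$ to $H^1(G)$ have trivial kernel [BT].

**(F4)** For $G$ reductive, $G^{\rm ad}\to\mathrm{GL}(\operatorname{Lie}G)$ is a closed immersion [Co, 3.3.8, 5.3.5].

**(F5)** If a diagonalizable group $\nu$ acts on a reductive $k$-group $G$, then $G^\nu$ is smooth with Lie algebra $(\operatorname{Lie}G)^\nu$, and $(G^\nu)^\circ$ is reductive [PRG, A.8.10, A.8.12].

**(F6)** Let $G$ be a reductive group over a ring $A$. Suppose that it has a parabolic subgroup whose image in every simple factor of every geometric fibre of $G^{\rm ad}$ is proper. Then a $G$-torsor on $\mathbb P^1_A$ that is trivial along $\infty$ is trivial on $\mathbb A^1_A$ [ČF, Theorem 4.2]. For $A=R$ this hypothesis is total isotropy. It is stable under base change.

**Lemma 2.1.** *The map $\mathcal S\mapsto Z_{\mathcal G}(\mathcal S)$ is a bijection from maximal split tori to Levi subgroups of minimal parabolic subgroups.*

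*Proof.* If $\mathcal S$ is maximal split, it contains every cocharacter of its centralizer. By (F1), that centralizer has no proper parabolic subgroup, so it is a Levi subgroup of a minimal parabolic subgroup. Moreover $\mathcal S$ is its maximal central split torus.

Conversely, let $(\mathcal L,\mathcal P)$ be a minimal pair and let $\mathcal S$ be the maximal central split torus of $\mathcal L$. By (F1), $Z_{\mathcal G}(\mathcal S)=\mathcal L$ and every split torus of $\mathcal L$ is central. Hence $\mathcal S$ is maximal split. ∎

## 3. Twisting by a possibly non-smooth Kummer cover

Let $m\ge1$ be any integer, possibly divisible by $\operatorname{char}k$. Put
$$X_m=\operatorname{Spec}k[s_1^{\pm1},\dots,s_n^{\pm1}],\qquad s_i^m=t_i,\qquad \mu=\mu_m^n .$$
The isogeny $X_m\to X$ is an fppf $\mu$-torsor. The words *fixed*, *stable* and *equivariant* are always meant scheme-theoretically. A *$\mu$-group* is an affine $k$-group on which $\mu$ acts by automorphisms.

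For a $k$-scheme $Y$ with $\mu$-action, put $\langle Y\rangle=(X_m\times Y)/\mu$. For an $R$-algebra $D$, the set $\langle Y\rangle(D)$ consists of the equivariant morphisms $X_m\times_X\operatorname{Spec}D\to Y$. Replacing $m$ by a multiple does not change $\langle Y\rangle$.

Since $X=X_m/\mu$, descent gives the following.

**(E)** *The functor $Y\mapsto\langle Y\rangle$ is a product-preserving equivalence between affine $k$-schemes with $\mu$-action and affine $X$-schemes with an action of the torus $X_m$ covering its translation action on $X$.*

If $T$ is a torus or a finite étale group, the infinitesimal part of $\mu$ acts trivially on $T$. Hence $\langle T\rangle$ is split by a tame cover.

The next lemma is a version of the Borel–Mostow theorem.

**Lemma 3.1.** *Every reductive $\mu$-group $G$ has a stable maximal $k$-torus.*

*Proof.* It suffices to find a nontrivial stable torus $T_1$ when $G\ne1$. We can then apply induction on the dimension to $Z_G(T_1)/T_1$.

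Choose $\nu\subset\mu$ maximal such that $C=(G^\nu)^\circ\neq1$. The group $C$ is reductive and stable. If $\nu=\mu$, take a maximal torus of $C$.

Otherwise, by (F5), no nontrivial subgroup of $\mu/\nu$ fixes a nonzero vector of $\operatorname{Lie}C$. Any weight of $\mu/\nu$ on $\operatorname{Lie}C$ is therefore faithful. So $\mu/\nu\simeq\mu_d$ with $d>1$.

Suppose that $p=\operatorname{char}k$ divides $d$. Then $\mu_p$ acts through $C^{\rm ad}$. Its fixed space in $\operatorname{Lie}C$ is the kernel of the action of a semisimple element of $\operatorname{Lie}C^{\rm ad}$. Over $\bar k$ this element is tangent to a maximal torus [Bo, 11.8], so its kernel is nonzero. This is a contradiction.

Thus $d$ is invertible in $k$. A generator of $\mu_d(\bar k)$ is a semisimple automorphism of $C_{\bar k}$, so it stabilizes a Borel subgroup and a maximal torus in it [Ste, 7.5]. It then fixes the sum of the positive coroots. Since $C^\mu$ is finite, $C$ has no roots. So $C$ is the required torus. ∎

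**Lemma 3.2.** *Let $N$ be a smooth $\mu$-group whose identity component $T$ is a torus. Put $\mathcal N=\langle N\rangle$.*

1. *An $\mathcal N$-torsor over $R$ trivialized by a tame cover is, after enlarging $m$, of the form $\langle Y\rangle$ for an equivariant $N$-torsor $Y$ over $k$.*
2. *An $\mathcal N$-torsor over $F$ trivialized by a tame cover extends to a torsor over $R$ trivialized by a tame cover.*

*Proof.* Put $\mathcal T=\langle T\rangle$. Choose the trivializing cover $R'=k'[t_1^{\pm1/e},\dots,t_n^{\pm1/e}]$ so that it also splits $\mathcal T$ and $\mathcal N/\mathcal T$. Let $\Gamma=\operatorname{Gal}(R'/R)$, and let $\Lambda$ be the cocharacter lattice of $\mathcal T_{R'}$.

(1) We may assume $e\mid m$. Then $X_m$ acts on $\operatorname{Spec}R'$ and on $\mathcal N_{R'}$, commuting with $\Gamma$. Write this action as $x\mapsto{}^\tau x$. Since $X_m$ is connected, it acts trivially on $\Lambda$.

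For $x\in\mathcal N(R')$, the morphism $\tau\mapsto{}^\tau x\cdot x^{-1}$ takes values in $\mathcal T_{R'}$ and equals $1$ at $\tau=1$. Units of a Laurent polynomial ring over a field are monomials, so this morphism is a homomorphism
$$\deg x\in V:=\operatorname{Hom}(X_{m,R'},\mathcal T_{R'})=\Lambda\otimes\tfrac1m\mathbb Z^n .$$
The map $\deg$ commutes with $\Gamma$, and $\deg(xy)=\deg x+x\cdot\deg y$.

Let $(z_\gamma)$ be a cocycle defining the torsor. Then $(\deg z_\gamma)$ is a cocycle in $V$ for the action $v\mapsto z_\gamma\cdot\gamma v$. Its class is killed by $|\Gamma|$. After replacing $m$ by $m|\Gamma|$, there is therefore $v\in V$ with
$$\deg z_\gamma=z_\gamma\cdot\gamma v-v\qquad(\gamma\in\Gamma).$$
Let $X_m$ act on the trivial right torsor $\mathcal N_{R'}$ by $\tau*x=v(\tau)\,{}^\tau x$. The displayed identity says that this action commutes with the descent action $x\mapsto z_\gamma\gamma(x)$. So it descends to the given torsor, and (E) applies.

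(2) Put $u_i=t_i^{1/e}$, $F'_i=k'((u_1))\cdots((u_i))$ and $F'=F'_n=F\otimes_RR'$. There is a $\Gamma$-stable decomposition
$$F'^\times=R'^\times\times J,\qquad J=\prod_i\bigl(1+u_iF'_{i-1}[[u_i]]\bigr).$$
Since $\operatorname{Pic}R'=0$, the group $\mathcal N(R')$ meets every component of $\mathcal N_{R'}$. Hence
$$\mathcal N(F')=(\Lambda\otimes J)\rtimes\mathcal N(R').$$
It therefore suffices to show that $H^1(\Gamma,\Lambda\otimes J)=0$ for every action of $\Gamma$ on $\Lambda$.

Each factor of $\Lambda\otimes J$ has a complete filtration whose quotients are $k'$-vector spaces with semilinear $\Gamma$-action. These quotients have no higher cohomology: as $e$ is invertible, there is $c\in k'$ with $\sum_{\gamma\in\Gamma}\gamma(c)=1$. Successive approximation finishes the proof. ∎

**Proposition 3.3.** *Allow $m$ to be replaced by a multiple.*

1. *The tamely toral $R$-groups are exactly the groups $\langle G\rangle$, with $G$ a reductive $\mu$-group.*
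2. *The tamely toral $\langle G\rangle$-torsors over $R$ are exactly the torsors $\langle Y\rangle$, with $Y$ an equivariant $G$-torsor over $k$.*
3. *Every tamely toral $\langle G\rangle$-torsor over $F$ is of the form $\langle Y\rangle_F$.*

*Proof.* By Lemma 3.1, $\langle G\rangle$ is tamely toral. So is $\langle Y\rangle$, whose automorphism group is $\langle\operatorname{Aut}_G(Y)\rangle$.

Suppose that $\mathcal G$ has a maximal torus split by a tame cover $R'$. As $\operatorname{Pic}R'=0$, the group and its torus become isomorphic over $R'$ to a split pair $(G_0,T_0)$ defined over $k$. The group $\operatorname{Aut}(G_0,T_0)$ is an extension of a constant group by a torus. The descent cocycle has finite image in the constant group; let $N$ be the preimage of that image. Apply Lemma 3.2(1), with trivial action on $N$, to obtain $Y$. Then $\mathcal G=\langle Y\times^NG_0\rangle$. This proves (1).

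Now let $E$ be a tamely toral $\langle G\rangle$-torsor over $D=R$ or $D=F$. Choose a maximal torus $\mathcal T'\subset\operatorname{Aut}(E)$ split by a tame cover. Choose a stable maximal torus $T\subset G$, and put $N=N_G(T)$.

The points of $E$ that carry $\langle T\rangle$ to $\mathcal T'$ form an $\langle N\rangle$-torsor $E_1$. The quotient $E_1/\langle T\rangle$ is a finite étale subscheme of $\operatorname{Isom}(\langle T\rangle,\mathcal T')$. It therefore has a section over $D\otimes_RR'$ whenever $R'$ splits both tori. This section lifts to $E_1$, because the Picard group vanishes. Applying Lemma 3.2 to $E_1$ and extending the structure group proves (2) and (3). ∎

## 4. Anisotropy and acyclicity

Put $\Phi_0=k$, $\Phi_i=\Phi_{i-1}((s_i))$ and $O_i=\Phi_{i-1}[[s_i]]$. These rings are graded by exponents modulo $m$, so $\mu$ acts on their spectra. Since $\Phi_n=F\otimes_Rk[X_m]$, the set $\langle Y\rangle(F)$ consists of the equivariant $\Phi_n$-points of $Y$.

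Suppose that $Y$ is separated and that an equivariant $\Phi_i$-point extends to $O_i$. By schematic density the extension is equivariant, and so is its reduction to $\Phi_{i-1}$. The valuative criterion now gives:

**Lemma 4.1.** *A projective $k$-scheme with $\mu$-action that has an equivariant $\Phi_i$-point has a fixed $k$-point.* ∎

Call a reductive $\mu$-group *$\mu$-anisotropic* if it has no nontrivial fixed cocharacter over $k$.

Let $H$ be a reductive $\mu$-group with Lie algebra $\mathfrak h$. For a cocharacter $\lambda$, let $\mathfrak h_{\ge r}(\lambda)$ be the sum of its weight spaces of weight at least $r$. Put $\Pi=\mu(k_s)\rtimes\operatorname{Gal}(k_s/k)$.

**Lemma 4.2.** *Let $H$ be $\mu$-anisotropic.*

1. *The scheme of parabolic subgroups other than $H$ has no equivariant $\Phi_i$-point.*
2. *Let $\lambda$ be a cocharacter of $H$ over a field containing $\Phi_i\otimes_kk_s$. Suppose that the filtration $\mathfrak h_{\ge r}(\lambda)$ comes from graded subspaces of $\mathfrak h\otimes\Phi_i$. Suppose also that the function $\chi\mapsto\langle\chi,\lambda\rangle$ on characters of $H_{k_s}$ is $\Pi$-invariant. Then $\lambda$ is trivial.*

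*Proof.* (1) Otherwise Lemma 4.1 gives a stable parabolic $k$-subgroup $P\ne H$. Its Levi subgroups form an equivariant $R_u(P)$-torsor.

Since $\mu$ is diagonalizable, an equivariant torsor under a linear representation of $\mu$ has a fixed $k$-point. By (F2), $P$ therefore has a stable Levi subgroup. The canonical cocharacter of (F1) is then fixed and nontrivial, a contradiction.

(2) By (F4), the scheme-theoretic stabilizer of the filtration is $P(\lambda)$. The first hypothesis makes it an equivariant $\Phi_i$-point of the scheme of parabolic subgroups. By (1), $\lambda$ is central.

A central cocharacter is determined by its pairings with the characters of $H_{k_s}$. So $\lambda$ is a $\Pi$-invariant cocharacter of the radical of $H$. The infinitesimal part of $\mu$ acts trivially on that torus. Thus $\lambda$ is defined over $k$ and fixed, and hence trivial. ∎

**Lemma 4.3.** *Let $H$ be $\mu$-anisotropic and let $Y$ be an equivariant $H$-torsor over $k$. For $i\ge1$, every equivariant point $y\in Y(\Phi_i)$ lies in $Y(O_i)$. Consequently, if $\langle Y\rangle(F)\ne\emptyset$, then $Y$ has a fixed $k$-point.*

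*Proof.* Write $s=s_i$, and let $\kappa$ be the field $\Phi_{i-1}\otimes_kk_s$. Put $\mathfrak h'=\operatorname{Lie}\operatorname{Aut}_H(Y)$.

The point $y$ induces a graded isomorphism $\mathfrak h\otimes\Phi_i\to\mathfrak h'\otimes\Phi_i$. Let $M$ be the preimage of $\mathfrak h'\otimes O_i$. Let $\mathrm{Fil}^r$ be the image of $(\mathfrak h\otimes O_i)\cap s^rM$ in $\mathfrak h\otimes\Phi_{i-1}$. These subspaces are graded.

Trivialize $Y$ by a $k_s$-point. The Cartan decomposition gives
$$y=a\,\lambda_0(s)\,b,\qquad a,b\in H(\kappa[[s]]),$$
for some cocharacter $\lambda_0$. Over $\kappa[[s]]$, the lattice $M$ is $\operatorname{Ad}(b^{-1}\lambda_0(s)^{-1})(\mathfrak h\otimes\kappa[[s]])$. Writing $\bar b$ for the reduction of $b$, we get
$$\mathrm{Fil}^r\otimes\kappa=\mathfrak h_{\ge r}(\lambda),\qquad \lambda=\bar b^{-1}\lambda_0\bar b .$$

For a character $\chi$ of $H_{k_s}$, choose a nonzero function $\varphi_\chi$ on $Y_{k_s}$ satisfying $\varphi_\chi(xh)=\varphi_\chi(x)\chi(h)$. It is unique up to $k_s^\times$, and
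$$\langle\chi,\lambda\rangle=\operatorname{ord}_s\varphi_\chi(y).$$
The right side is $\Pi$-invariant, since $\Pi$ preserves $y$ and the valuation. By Lemma 4.2(2), $\lambda$ is trivial. Hence $y$ is integral.

The last assertion follows by reducing successively modulo $s_n,\dots,s_1$. ∎

### The standard pair

Let $\mathcal G=\langle G\rangle$. Choose $S$ maximal among the split $k$-tori of $G$ on which $\mu$ acts trivially. Put $L=Z_G(S)$. Let $P=LU$ be the parabolic subgroup defined by a general cocharacter of $S$, with unipotent radical $U$. These groups are stable.

The group $L/S$ is $\mu$-anisotropic. Indeed, a nontrivial fixed cocharacter would give a stable split torus $S'\supsetneq S$, with trivial action on $S$ and on $S'/S$. A unipotent lattice automorphism of finite order is trivial. So $\mu$ would act trivially on $S'$, contrary to the choice of $S$.

Put $(\mathcal L,\mathcal P)=(\langle L\rangle,\langle P\rangle)$. By Lemma 4.2(1), $\mathcal L_F$ has no proper parabolic subgroup. Thus $\mathcal P$ is minimal over $F$, over $K$ and over $R$. The group $\mathcal L$ is tamely toral. Finally, (F2) and $\operatorname{Pic}R=0$ give
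$$H^1(R,\langle SU\rangle)=1.\tag{4.1}$$

### Proof of Theorem C(1)

Surjectivity is Proposition 3.3(3).

If $E_1,E_2$ are tamely toral torsors, then $\operatorname{Isom}(E_1,E_2)$ is a tamely toral torsor under the tamely toral group $\operatorname{Aut}(E_1)$. For injectivity it therefore suffices to show that a $\langle G\rangle$-torsor $\langle Y\rangle$ with an $F$-point is trivial.

By Lemma 4.1, $Y/P$ has a fixed $k$-point. Its fibre is an equivariant $P$-torsor $Y_P\subset Y$. By (F3), $\langle Y_P\rangle$ has an $F$-point. By Lemma 4.3, the equivariant $L/S$-torsor $Y_P/SU$ has a fixed $k$-point. Hence $\langle Y\rangle$ reduces to $\langle SU\rangle$, and is trivial by (4.1). ∎

## 5. Generically trivial torsors and conjugacy

**Proposition 5.1.** *Let $\mathcal G$ be tamely toral. If $\mathcal G$ is totally isotropic or $n\le1$, then $H^1_{\rm gen}(R,\mathcal G)=1$.*

*Proof.* Write $\mathcal G=\langle G\rangle$ and let $E$ be generically trivial. The case $n=0$ is clear.

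*Suppose that $\mathcal G$ is totally isotropic.* By induction on $n$, applied over the field $k(t_1)$, the torsor $E$ is trivial over $k(t_1)[t_2^{\pm1},\dots,t_n^{\pm1}]$. So it is trivial over $R[1/f]$ for some $f\in k[t_1]$ with $f(0)\ne0$. Consider
$$\alpha:X\times\mathbb G_m\to X,\qquad (t,z)\mapsto(t_1z^m,t_2,\dots,t_n).$$
The action of $X_m$ on $\mathcal G$ identifies $\alpha^*\mathcal G$ with $\operatorname{pr}_X^*\mathcal G$. At $z=1$ this identification is the identity.

The torsor $\alpha^*E$ is trivial outside $\{f(t_1z^m)=0\}$. This subscheme is finite over $X$, so it is closed in $\mathbb P^1_X$ and disjoint from $0$ and $\infty$. Gluing with the trivial torsor extends $\alpha^*E$ to a $\mathcal G$-torsor on $\mathbb P^1_X$ that is trivial along $\infty$. By (F6), it is trivial on $\mathbb A^1_X$. Restricting to $z=1$ shows that $E$ is trivial.

*Suppose that $n=1$.* A generic section of $E$ gives a $K$-point of $E/\mathcal P$, which extends over $R$ by properness. So $E$ has a generically trivial reduction to $\mathcal P$. By (4.1), it suffices to treat torsors under $\langle H\rangle$, where $H=L/S$ is $\mu$-anisotropic.

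Pull such a torsor back to $X_m$. Using a generic trivialization, extend it to an equivariant $H$-torsor $\widetilde E$ on $\mathbb P^1_k$ that is equivariantly trivial near $0$ and $\infty$. By the Grothendieck–Harder theorem (see [Ram]), $\widetilde E_{\bar k}$ is induced from $\mathcal O(1)$ by a cocharacter $\lambda$.

The images of the maps
$$H^0\bigl(\operatorname{ad}\widetilde E\otimes\mathcal O(-r)\bigr)\otimes\mathcal O(r)\longrightarrow\operatorname{ad}\widetilde E$$
are stable subbundles defined over $k$. After conjugating $\lambda$, their fibres at $0$ are the spaces $\mathfrak h_{\ge r}(\lambda)$. Also $\langle\chi,\lambda\rangle=\deg\chi_*\widetilde E$ is $\Pi$-invariant. By Lemma 4.2(2), $\lambda$ is trivial.

Thus $\widetilde E$ is geometrically trivial. For every $k$-algebra $B$, morphisms $\mathbb P^1_B\to H$ are constant. By descent, evaluation at $0$ is therefore a bijection from the sections of $\widetilde E$ over $\mathbb P^1_B$ to $\widetilde E_0(B)=H(B)$. By uniqueness, the section through the fixed point $1$ is equivariant. It descends to a section over $R$. ∎

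### Proof of Theorem C(2) and C(3)

Let $(\mathcal L',\mathcal P')$ be any minimal pair. By (F3), $\mathcal P'_K$ is conjugate to a parabolic subgroup containing $\mathcal P_K$. Parabolic subgroups containing $\mathcal P$ are parametrized by a finite étale $R$-scheme, and $R$ is normal. So there is a parabolic $R$-subgroup $\mathcal Q\supset\mathcal P$ of the same type as $\mathcal P'$.

Choose a Levi subgroup $\mathcal M$ of $\mathcal Q$ containing $\mathcal L$. It is tamely toral. The transporter $E$ from $(\mathcal M,\mathcal Q)$ to $(\mathcal L',\mathcal P')$ is an $\mathcal M$-torsor with automorphism group $\mathcal L'$. It is generically trivial by (F3).

Suppose that $\mathcal Q\ne\mathcal P$. Then some simple factor $\mathcal M_1$ of $\mathcal M^{\rm ad}$ has a proper parabolic subgroup. By Proposition 5.1, the $\mathcal M_1$-torsor induced by $E$ is trivial. Hence $\mathcal M_1$ is also a factor of $\mathcal L'^{\rm ad}$, contradicting the minimality of $\mathcal P'$. So $\mathcal P'$ has the type of $\mathcal P$, and it remains minimal over $F$.

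If $\mathcal L'$ is tamely toral, then $E$ is a tamely toral $\mathcal L$-torsor, so it is trivial by C(1). Together with Lemma 2.1 and the existence of the standard pair, this proves C(2).

Every parabolic subgroup of the type of $\mathcal P$ is minimal over $K$, hence over $R$. The minimal pairs are therefore exactly the points of $(\mathcal G/\mathcal L)(R)$. Their $\mathcal G(R)$-orbits correspond to
$$\ker\bigl(H^1(R,\mathcal L)\to H^1(R,\mathcal G)\bigr).$$
By (F3), this kernel is contained in $H^1_{\rm gen}(R,\mathcal L)$. If $\mathcal G$ is totally isotropic, Proposition 5.1 gives equality. This proves C(3). ∎

Under this bijection, the Levi subgroup of the pair attached to $E$ is the twist of $\mathcal L$ by $E$.

## 6. Infinitely many forms of an anisotropic group

**Proposition 6.1.** *Let $n\ge2$. Let $\mathcal H\ne1$ be an adjoint, tamely toral $R$-group with no proper parabolic subgroup. There are infinitely many generically trivial $\mathcal H^{\rm sc}$-torsors $E_j$ such that no two of the twisted groups $\mathcal H_j={}^{E_j}\mathcal H$ are semilinearly isomorphic.*

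*Proof.* Write $\mathcal H=\langle H\rangle$ and $\mathfrak h=\operatorname{Lie}H$. The group $H$ is adjoint. It is $\mu$-anisotropic, because a nontrivial fixed cocharacter would give a proper parabolic subgroup of $\mathcal H$.

We modify the trivial torsor along a divisor on which $\mathcal H$ is isotropic. We then distinguish the resulting groups by the cohomology of their Lie algebras on a compactification.

**Step 1: finding the divisor.** Choose a weight of $\mu$ on $\mathfrak h$ and lift it to $\mathbb Z^n$. After a monomial change of coordinates, the lift is a multiple of the first basis vector. Write $\mu=\mu_m\times\mu'$ accordingly. Then $\mathfrak h^{\mu'}\ne0$. By (F5) and Lemma 3.1, $(H^{\mu'})^\circ$ contains a $\mu$-stable torus $T\neq1$.

Put $A=k[t_1^{\pm1}]$. Twisting by the first factor $\mu_m$ only gives $A$-groups $T_A\subset H_A$. The group $\mu'$ acts on $H_A$ and fixes $T_A$ pointwise. The torus $T_A$ is split by a finite étale algebra $A'=k'[t_1^{\pm1/e}]$.

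There is $\beta\in k_s^\times$ such that $k(\beta^e)$ contains both $k'$ and $\beta$. If $k$ is infinite, choose $\beta\in k'^\times$ such that $\beta^e$ generates $k'/k$. This is a nonempty Zariski-open condition on the $k$-space $k'$. If $k$ is finite, take a generator of $k''^\times$ for a finite field $k''\supset k'$ with $(|k''|-1)/e>\sqrt{|k''|}$. Then $\beta^e$ lies in no proper subfield of $k''$.

Let $f\in k[t_1]$ be the minimal polynomial of $\beta^e$, and let $O$ be the completion of $A$ at $(f)$. By Hensel's lemma, $A\to O$ factors through $A'$. So $T_A$ splits over $O$.

A nontrivial cocharacter of this split torus defines a proper $\mu'$-stable parabolic subgroup of $H_O=H_A\otimes_AO$. The last nonzero term of the filtration (F2) of its unipotent radical is a vector group with a linear $\mu'$-action. A homogeneous basis vector of that group gives a closed immersion of groups
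$$x:\mathbb G_{a,O}\longrightarrow H_O.$$
It is equivariant when $\mu'$ acts on $\mathbb G_a$ through a suitable character. It lifts equivariantly to $H^{\rm sc}_O$, since central isogenies identify the unipotent radicals of corresponding parabolic subgroups.

After a monomial change of $t_2,\dots,t_n$, this character is the one for which $s_2^{j_0}$ is an equivariant map to $\mathbb G_a$, for some integer $j_0$.

**Step 2: the torsors.** Put $B=O[t_2^{\pm1},\dots,t_n^{\pm1}]$. For each positive integer $j\equiv j_0\pmod m$, equivariance gives an element
$$g_j=x(s_2^j/f)\in\mathcal H^{\rm sc}(B[1/f]).$$
The map $R\to B$ is flat and is an isomorphism modulo $f$. By formal gluing [SP, Tag 05ES], the element $g_j$ glues the trivial torsors over $R[1/f]$ and $B$ to a torsor $E_j$ over $R$. It is generically trivial.

Over $R[1/f]$ we identify $\mathcal H_j$ with $\mathcal H$. The module $\operatorname{Lie}\mathcal H_j$ is glued from
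$$\operatorname{Lie}\mathcal H\otimes R[1/f]\quad\text{and}\quad\operatorname{Ad}(g_j)(\operatorname{Lie}\mathcal H\otimes B).$$

**Step 3: compactifying the Lie algebras.** In the same way, let $W_0$ be the vector bundle over $A[y]$ glued from
$$\operatorname{Lie}H_A\otimes A[1/f][y]\quad\text{and}\quad\operatorname{Ad}(x(y/f))(\operatorname{Lie}H_A\otimes O[y]).$$
Pull it back to $\bar k[s_1^{\pm1},y]$. Outside $\{f(s_1^m)=0\}$ it is identified with $\mathfrak h\otimes\mathcal O$.

Glue this pullback to the bundle $\mathfrak h\otimes\mathcal O$ on $\bigl(\mathbb P^1\setminus\{f(s_1^m)=0\}\bigr)\times\mathbb P^1$. The result is defined outside finitely many points of $\mathbb P^1\times\mathbb P^1$. Its reflexive extension $W$ is a vector bundle, since the surface is smooth. Define
$$q_j:(\mathbb P^1_{\bar k})^n\to\mathbb P^1\times\mathbb P^1,\qquad q_j(s)=(s_1,s_2^j),\qquad V_j=q_j^*W.$$
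The restriction of $V_j$ to $X_{m,\bar k}$ is the pullback of $\operatorname{Lie}\mathcal H_j$, because the gluing data agree. Outside $\{f(s_1^m)=0\}$, including at the boundary, $V_j=\mathfrak h\otimes\mathcal O$.

**Step 4: $h^1(V_j)$ is strictly increasing in $j$.** The direct image of $\mathcal O$ under the $j$-th power map of $\mathbb P^1$ is $\mathcal O\oplus\mathcal O(-1)^{j-1}$, in every characteristic. The projection formula gives
$$h^1(V_j)=h^1(W)+(j-1)\,h^1\bigl(W(0,-1)\bigr).\tag{6.1}$$
We show that the last factor is positive.

Let $\pi:\mathbb P^1\times\mathbb P^1\to\mathbb P^1$ be the first projection. The bundle $W$ is trivial on all but finitely many fibres of $\pi$. So it has degree zero on every fibre, and $R^1\pi_*W(0,-1)$ has finite support.

Suppose that $h^1(W(0,-1))=0$. By the Leray spectral sequence, $R^1\pi_*W(0,-1)=0$. By base change in top degree, $H^1(W_b(-1))=0$ for the restriction $W_b$ to each fibre. All line bundle summands of $W_b$ then have nonnegative degree, so $W_b$ is trivial. Consequently $W=\pi^*\pi_*W$.

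It follows that the pullback of $W_0$, viewed as a submodule of $\mathfrak h\otimes\bar k[s_1^{\pm1},1/f][y]$, is generated by elements independent of $y$. At $y=0$ it is the standard lattice, because $x(0)=1$. So it is the standard lattice $\mathfrak h\otimes\bar k[s_1^{\pm1},y]$.

By faithful flatness, $W_0=\operatorname{Lie}H_A\otimes A[y]$. Hence $\operatorname{Ad}(x(y/f))$ is an automorphism of $\operatorname{Lie}H_A\otimes O[y]$. By (F4), $\operatorname{Ad}\circ x$ is a closed immersion, so $y/f\in O[y]$. This is false, and Step 4 is proved.

**Step 5: $h^1(V_j)$ is a semilinear invariant of $\mathcal H_j$.** Let $\theta:\mathcal H_j\to\phi^*\mathcal H_l$ be an isomorphism. The automorphism $\phi$ is the composite of a monomial automorphism $\phi_0\in\mathrm{GL}_n(\mathbb Z)$ and a translation. Let $X_m$ act on $\phi^*\mathcal H$ through $\phi_0$. By (E), $\phi^*\mathcal H=\langle H'\rangle$ for a $\mu$-group $H'$ over $k$.

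The generic fibre of $\theta$ is then an equivariant $k(s_1,\dots,s_n)$-point of $\operatorname{Isom}(H,H')$. The quotient $\operatorname{Isom}(H,H')/H$ is finite étale over $k$, so the image of this point is a fixed $k$-point. Thus $\theta$ is an equivariant point of an equivariant $H$-torsor over $k$.

By Lemma 4.3, this point is integral for the $s_n$-adic valuation. The same argument applies after any monomial change of coordinates. So it is integral for the valuation of every boundary divisor of every toric compactification of $X_m$.

Over $\bar k$, lift $\phi$ to an automorphism $\widetilde\phi$ of $X_{m,\bar k}$. The pullback of $\phi^*\mathcal H$ to $X_{m,\bar k}$ has two translation-equivariant trivializations. One has fibre $H'$; the other comes from $\widetilde\phi$ and has fibre $H$. They differ by a translation-invariant, hence constant, isomorphism. Therefore
$$d\theta:V_j|_{X_{m,\bar k}}\xrightarrow{\ \sim\ }\widetilde\phi^*\bigl(V_l|_{X_{m,\bar k}}\bigr)$$
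is given by a matrix in $\mathrm{GL}(\mathfrak h)(\bar k(s_1,\dots,s_n))$ that is regular and invertible at the generic point of every toric boundary divisor.

By refining fans, choose a smooth complete toric variety $Z\supset X_{m,\bar k}$ on which the identity and $\widetilde\phi$ extend to morphisms $a,b:Z\to(\mathbb P^1)^n$.

The functions $s_1\circ a$ and $s_1\circ b$ are nonconstant monomials. At the generic point of a boundary divisor, each has value $0$, $\infty$, or an element transcendental over $\bar k$. In particular, this value is never a root of $f(s_1^m)$. So both $a^*V_j$ and $b^*V_l$ equal $\mathfrak h\otimes\mathcal O$ at that point.

Hence $d\theta$ extends to an isomorphism $a^*V_j\simeq b^*V_l$ in codimension one. By normality it extends over all of $Z$.

Up to a translation, $a$ and $b$ are proper birational toric morphisms. Thus $Ra_*\mathcal O_Z=Rb_*\mathcal O_Z=\mathcal O$ [Da, §8.5]. It follows that $h^1(V_j)=h^1(V_l)$. Step 4 now gives $j=l$. ∎

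## 7. Proofs of Theorems D and A and Corollary B

**Proof of Theorem D.** The first assertion is Proposition 5.1.

In the remaining case, $n\ge2$ and $\mathcal G^{\rm ad}=\mathcal G_{\rm is}\times\mathcal H$, with $\mathcal H$ as in Proposition 6.1. Push the torsors $E_j$ forward along $\mathcal H^{\rm sc}\to\mathcal G$. The resulting torsors are generically trivial. They are pairwise non-isomorphic, because they twist $\mathcal H$ into the pairwise non-isomorphic groups $\mathcal H_j$. ∎

**Proof of Theorem A.** The group $\mathcal G_{\rm is}$ is tamely toral. In positive characteristic this is the hypothesis, and in characteristic zero it follows from [St, Theorem 1.2].

Parabolic subgroups of $\mathcal G$ and their Levi subgroups correspond bijectively to those of $\mathcal G_{\rm is}^{\rm sc}$. By Lemma 2.1, so do maximal split tori. These bijections are compatible with conjugation through $\mathcal G_{\rm is}^{\rm sc}\to\mathcal G$. They are also compatible with semilinear automorphisms of $\mathcal G$, which induce semilinear automorphisms of $\mathcal G_{\rm is}^{\rm sc}$.

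We may therefore assume that $\mathcal G$ is totally isotropic and tamely toral. By C(3), the classes of minimal pairs correspond to $H^1_{\rm gen}(R,\mathcal L)$.

If $\mathcal G$ is quasi-split, then $\mathcal L$ is a torus, which is totally isotropic vacuously. In that case, and also when $n\le1$, Proposition 5.1 gives $H^1_{\rm gen}(R,\mathcal L)=1$. Together with Lemma 2.1, this proves (1).

Otherwise $n\ge2$ and $\mathcal H=\mathcal L^{\rm ad}$ satisfies the hypotheses of Proposition 6.1. Push the torsors $E_j$ forward along $\mathcal H^{\rm sc}\to\mathcal L$. By C(3), they give minimal pairs $(\mathcal L_j,\mathcal P_j)$ of $\mathcal G$ with $\mathcal L_j^{\rm ad}\simeq\mathcal H_j$. Let $\mathcal S_j$ be the maximal split torus with centralizer $\mathcal L_j$.

A semilinear automorphism carrying $\mathcal S_j$ to $\mathcal S_l$, or $\mathcal P_j$ to $\mathcal P_l$, induces a semilinear isomorphism from $\mathcal H_j$ to $\mathcal H_l$. Hence $j=l$. This proves (2). ∎

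**Proof of Corollary B.** By [CGP1, Theorem 7.1], MAD subalgebras of $\mathfrak L$ correspond bijectively to maximal split tori of $\mathcal G$. The subalgebra $\mathfrak m$ corresponds to the maximal central split torus of $Z_{\mathcal G}(\mathfrak m)$.

The centroid of $\mathfrak L$ is $R$ [GP1, §4], so every $k$-automorphism of $\mathfrak L$ is semilinear over $R$. In characteristic zero, a simply connected semisimple group and its Lie algebra have the same automorphism group scheme. So such an automorphism comes from a semilinear automorphism of $\mathcal G$, and the correspondence above is equivariant. The first assertions now follow from Theorem A.

For a multiloop algebra we have $\mathcal G=\langle G\rangle$, where $\mu$ acts through the $\sigma_i$. By Lemma 4.1, $\mathcal G$ is quasi-split exactly when $G$ has a stable Borel subgroup. This is automatic for $n\le1$ by [Ste, 7.5].

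By Lemma 4.2(1), $\mathcal G$ is anisotropic exactly when $G$ is $\mu$-anisotropic. Since $k$ is algebraically closed and $(G^\mu)^\circ$ is reductive, this means that $\mathfrak g^\mu=0$. ∎
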